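\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\begin{document}

\title{Rational points on Atkin--Lehner quotients of Shimura curves and class number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
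Let $p\equiv1$ and $q\equiv3\pmod4$ be primes with $\leg pq=-1$, and let $X^{pq}$ be the Shimura curve of discriminant $pq$. Gillibert proved that $X^{pq}/w_q$ has no non-special rational point when $q>245$ and $p$ exceeds an ineffective bound depending on $q$. We give a short proof, using an isogeny character and reduced binary quadratic forms. It shows that there is no rational point at all when $q\ge11$ and $p>16q/3$.
\end{abstract}

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Soient $p\equiv1$ et $q\equiv3\pmod4$ des nombres premiers tels que $\leg pq=-1$. Gillibert a montr\'e que tout point rationnel de $X^{pq}/w_q$ est sp\'ecial lorsque $q>245$ et que $p$ d\'epasse une borne non effective d\'ependant de $q$. Nous en donnons une preuve courte, fond\'ee sur un caract\`ere d'isog\'enie et sur la r\'eduction des formes quadratiques binaires. Elle exclut tout point rationnel pour $q\ge11$ et $p>16q/3$.
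\end{abstract}

\section{Introduction}

A Shimura curve $X^D$ has no real point, but its quotient by an Atkin--Lehner involution $w_m$ may have rational points. These have been studied by Rotger, Skorobogatov and Yafaev \cite{RSY}, by Bruin, Flynn, Gonz\'alez and Rotger \cite{BFGR}, by Rotger \cite{Rotger}, and by Rotger and de Vera-Piquero \cite{RdV}, among others. One motivation is Coleman's finiteness conjecture for the endomorphism rings of abelian varieties of $\GL_2$-type. Indeed, an abelian surface of this type over $\Q$ whose geometric endomorphism ring is a maximal order of discriminant $D$ gives a non-special rational point on some $X^D/w_m$ (see \cite{BFGR}).

We consider $X^{pq}/w_q$ for odd primes $p$ and $q$. Local considerations leave two cases in which a rational point can exist \cite[Theorem 3.1]{RSY}. In the ``ramified'' case of Ogg one has $p\equiv3\pmod 4$. Our subject is his ``non-ramified'' case,
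\begin{equation}\label{ogg}
p\equiv1\pmod4,\qquad q\equiv3\pmod4,\qquad \leg pq=\leg qp=-1 .
\end{equation}
In this case Parent and Yafaev \cite{PY} found a criterion for all rational points to be special. It rests on the \v Cerednik--Drinfeld model, a formal immersion into the winding quotient of the Jacobian, and a lower bound for the gonality. Gillibert \cite[Th\'eor\`eme 1.1]{Gil} extended their study of component groups and used the equidistribution of Gross vectors to verify the criterion for $q>245$ and $p\ge B_q$, with $B_q$ ineffective. We prove the following stronger statement without any of these tools.

\begin{thm}\label{main}
Let $q\equiv3\pmod4$ be a prime. There is a bound $B_q$ such that $X^{pq}/w_q$ has no rational point for any prime $p\ge B_q$ with $p\equiv1\pmod4$ and $\leg pq=-1$. For $q\ge11$ one may take $B_q=16q/3$.
\end{thm}

The proof runs as follows. In Section 2 a rational point yields a character of $\Gal(\Qb/\Q)$ which is unramified outside $p$ and has order dividing $(p+1)/2$. This number is prime to $p(p-1)$, so the character is trivial. The resulting congruences for traces of Frobenius show, in Section 4, that no prime $\ell<p/4$ is a non-residue modulo both $p$ and $q$. But Section 3 finds such a prime among the divisors of the coefficients of a reduced form of discriminant $-pq$, provided that $p>16q/3$ and that the class number $h(-pq)$ is not $2$. The existence of $B_q$, hence Gillibert's theorem, then follows from Heilbronn's theorem that class numbers tend to infinity. The list of fields of class number two is needed only for the explicit value of $B_q$.

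The method has well-known sources. The passage from an isogeny character to congruences for traces, and from there to a class number problem, is Mazur's \cite{Mazur}. Isogeny characters at primes dividing a quaternionic discriminant are due to Jordan \cite{Jordan}. Rotger \cite{Rotger} studied the corresponding Galois representations for surfaces defined over $\Q$. As explained in the introduction of \cite{PY}, this does not settle the case \eqref{ogg}, where the surfaces have no such model. The closest work is that of Rotger and de Vera-Piquero \cite{RdV}. Following Ellenberg and Skinner \cite{ES}, they construct representations over the field of moduli, and they use an auxiliary prime to exclude rational points on Shimura curves and their quotients. Section 2 and Theorem \ref{criterion} are a variant of their method, proved here directly. To my knowledge their applications to quotients concern $p\equiv3\pmod4$. What is added here is a criterion in the case \eqref{ogg} whose range $\ell<p/4$ is independent of $q$, together with its verification.

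\section{Isogeny characters}

Throughout, $p$ and $q$ are primes satisfying \eqref{ogg}, and $\OO$ is a maximal order in the indefinite quaternion algebra over $\Q$ of discriminant $pq$. For $r\in\{p,q\}$ let $\m_r$ be the two-sided ideal with $\m_r^2=r\OO$, and fix an isomorphism $\OO/\m_r\simeq\F_{r^2}$. The ring $\OO_r=\OO\otimes\Z_r$ is a non-commutative discrete valuation ring. Its reduced trace and norm lift the trace and norm of $\F_{r^2}/\F_r$ (see \cite[II.1]{Vig}).

\subsection{Abelian surfaces with quaternionic multiplication}

A \emph{QM surface} is an abelian surface with a left action of $\OO$. Morphisms of QM surfaces are required to be $\OO$-linear. We use three classical facts about them.

\begin{prop}\label{facts}\leavevmode
\begin{itemize}
\item[(1)] The set $X^{pq}(\Qb)$ is in Galois-equivariant bijection with the set of isomorphism classes of QM surfaces over $\Qb$. The involution $w_q$ is defined over $\Q$ and sends $A$ to $A/A[\m_q]$.
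\item[(2)] A QM surface over a number field has potentially good reduction at every finite place.
\item[(3)] For every prime $\ell$, a QM surface over $\Fb_\ell$ is isogenous, as an abelian surface, to the square of an elliptic curve.
\end{itemize}
\end{prop}

\begin{proof}
See \cite{JordanThesis} for (1), \cite[\S3]{Jordan} for (2), and \cite[\S2]{Jordan} for (3).
\end{proof}

Let $r\in\{p,q\}$, and let $A$ be a QM surface over an algebraically closed field of characteristic different from $r$. The Tate module $T_rA$ is torsion-free of rank $4$ over $\Z_r$, hence free of rank one over $\OO_r$. Therefore $A[\m_r]$ has order $r^2$, and
$$L_r(A)=A[r]/\m_rA[r]=T_rA/\m_rT_rA$$
is a line over $\F_{r^2}$.

\begin{lem}\label{endo}
Let $\phi$ be an endomorphism of a QM surface $A$ over $\Fb_\ell$. There are integers $t$ and $n$, with $t^2\le4n$ and $\deg\phi=n^2$, such that for each $r\in\{p,q\}$ different from $\ell$:
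\begin{itemize}
\item[(1)] if $\phi$ acts on $L_r(A)$ by the scalar $u$, then $t=u+u^r$ and $n=u^{r+1}$ in $\F_{r^2}$;
\item[(2)] $t^2-4n$ is not a non-zero square modulo $r$.
\end{itemize}
Moreover, every automorphism $\zeta$ of a QM surface over $\Fb_\ell$ or $\Qb$ satisfies $\zeta^{12}=1$.
\end{lem}

\begin{proof}
By Proposition \ref{facts}(3), the full endomorphism ring of the abelian surface $A$, tensored with $\R$, is $M_2(H)$, where $H$ is $\C$ or Hamilton's quaternions. The commutant of $\OO\otimes\R\simeq M_2(\R)$ in it is isomorphic to $H$. So $\Q[\phi]$ is $\Q$ or an imaginary quadratic field. This gives the last assertion over $\Fb_\ell$, and also over $\Qb$, since reduction is injective on endomorphisms.

The characteristic polynomial of $\phi$ on $T_rA$ lies in $\Z[T]$, is independent of $r\ne\ell$, and has constant term $\deg\phi$ \cite[\S19, Theorem 4]{Mumford}. As $\Q[\phi]$ is a field, it is a power of the minimal polynomial. It is therefore of the form $(T^2-tT+n)^2$, with $t,n\in\Z$ and $t^2\le4n$.

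On $T_rA\simeq\OO_r$ the map $\phi$ is right multiplication by some $\alpha\in\OO_r$, whose residue is $u$. The characteristic polynomial of this multiplication is the square of the reduced characteristic polynomial of $\alpha$. So $\alpha$ has reduced trace $t$ and reduced norm $n$, which proves (1). Finally $t^2-4n=\delta^2$ in $\F_{r^2}$, where $\delta=u-u^r$. Since $\delta^r=-\delta$, we have $\delta\in\F_r$ only if $\delta=0$. This proves (2).
\end{proof}

\subsection{The character of a rational point}

Suppose that $X^{pq}/w_q$ has a rational point. Choose $P\in X^{pq}(\Qb)$ above it, and a QM surface $A/\Qb$ representing $P$. The group $G=\Gal(\Qb/\Q)$ permutes the set $\{P,w_qP\}$. For $\sigma\in G$, put $d_\sigma=1$ if $\sigma P=P$ and $d_\sigma=q$ otherwise. By Proposition \ref{facts}(1) we can choose an isogeny of QM surfaces
$$\mu_\sigma\colon{}^\sigma\!A\longrightarrow A$$
which is an isomorphism if $d_\sigma=1$, and has kernel $({}^\sigma\!A)[\m_q]$ if $d_\sigma=q$. It has degree $d_\sigma^2$ and is unique up to an automorphism of $A$.

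\begin{dfn}\label{defu}
The map $y\mapsto\mu_\sigma(\sigma y)$ is an $\OO$-linear automorphism of $A[p]$. We write $u_\sigma\in\F_{p^2}^\times$ for the scalar by which it acts on $L_p(A)$, and we put $z_\sigma=u_\sigma^{p-1}$. Thus $z_\sigma^{p+1}=1$.
\end{dfn}

\begin{lem}\label{reduction}
Fix a place of $\Qb$ above a prime $\ell\ne p$, and let $\tilde A/\Fb_\ell$ be the reduction of $A$ there. Let $\sigma$ be an element of the decomposition group which acts on $\Fb_\ell$ by $a\mapsto a^{\ell^e}$, with $e\in\{0,1\}$. Then the QM surface $\tilde A$ has an endomorphism of degree $(d_\sigma\ell^e)^2$ which acts on $L_p(\tilde A)$ by $u_\sigma$.
\end{lem}

\begin{proof}
The reduction exists by Proposition \ref{facts}(2), and $y\mapsto\tilde y$ is an $\OO$-linear isomorphism $A[p]\to\tilde A[p]$. Conjugating by $\sigma$ an abelian scheme extending $A$, we see that ${}^\sigma\!A$ reduces to $\tilde A^{(\ell^e)}$ and that $\sigma y$ reduces to $F(\tilde y)$. Here $F\colon\tilde A\to\tilde A^{(\ell^e)}$ is the identity if $e=0$ and the relative Frobenius if $e=1$; it is $\OO$-linear of degree $\ell^{2e}$. The isogeny $\mu_\sigma$ reduces to an isogeny $\tilde\mu_\sigma\colon\tilde A^{(\ell^e)}\to\tilde A$ of the same degree. The endomorphism $\tilde\mu_\sigma\circ F$ has the required properties.
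\end{proof}

\begin{prop}\label{six}
For every $\sigma\in G$ we have $z_\sigma^6=1$.
\end{prop}

\begin{proof}
Put $\psi(\sigma)=z_\sigma^{12}$. By the last assertion of Lemma \ref{endo}, this does not depend on the choice of $\mu_\sigma$.

We first check that $\psi$ is a character. For $\sigma,\tau\in G$ and $y\in A[p]$ we have
$$\mu_\sigma\bigl(\sigma(\mu_\tau(\tau y))\bigr)=(\mu_\sigma\circ{}^\sigma\!\mu_\tau)(\sigma\tau y).$$
The kernel of $\mu_\sigma\circ{}^\sigma\!\mu_\tau$ is $({}^{\sigma\tau}\!A)[\m_q^j]$, where $q^j=d_\sigma d_\tau$. This is also the kernel of $c\mu_{\sigma\tau}$, where $c=q$ if $j=2$ and $c=1$ otherwise. Hence $\mu_\sigma\circ{}^\sigma\!\mu_\tau=c\,\zeta\circ\mu_{\sigma\tau}$ for an automorphism $\zeta$ of $A$. Since $c^{p-1}\equiv1\pmod p$ and $\zeta^{12}=1$, we get $\psi(\sigma)\psi(\tau)=\psi(\sigma\tau)$. The character $\psi$ is continuous: if $\sigma$ fixes a number field over which $A$, the action of $\OO$ and the points of $A[p]$ are defined, we may take $\mu_\sigma=1$, and then $u_\sigma=1$. The order of $\psi$ divides $(p+1)/2$, which is odd.

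Next let $\sigma$ lie in an inertia group at a prime $\ell\neq p$, possibly $\ell=q$. We have $d_{\sigma^2}=1$. By Lemma \ref{reduction} with $e=0$, the scalar $u_{\sigma^2}$ comes from an automorphism of $\tilde A$, so $u_{\sigma^2}^{12}=1$. Thus $\psi(\sigma)^2=1$, and $\psi(\sigma)=1$ because $\psi$ has odd order.

So $\psi$ is unramified at every prime other than $p$. By the Kronecker--Weber theorem it factors through $(\Z/p^s\Z)^\times$ for some $s\ge 1$. As $(p+1)/2$ is prime to $p(p-1)$, it is trivial. The order of $z_\sigma$ therefore divides $\gcd(12,p+1)$, which divides $6$.
\end{proof}

\section{Quadratic forms of discriminant $-pq$}

We recall two results of Gauss (see \cite[\S\S2--3]{Cox}). Write $[a,b,c]$ for a positive definite form $ax^2+bxy+cy^2$ with $b^2-4ac=-pq$; note that $b$ is odd. First, each of the $h(-pq)$ proper equivalence classes of such forms contains a reduced form. It satisfies $-a<b\le a\le c$, and hence
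\begin{equation}\label{reduced}
3a^2\le3ac\le pq .
\end{equation}
Second, there is a character $\varepsilon$ of the class group, the genus character, such that $\varepsilon(f)=\leg mp$ whenever $f$ represents an integer $m$ prime to $p$.

\begin{lem}\label{prime}
If $p>16q/3$ and $h(-pq)\ne2$, there is a prime $\ell<p/4$ with $\leg\ell p=\leg\ell q=-1$.
\end{lem}

\begin{proof}
The form $f_0=[q,q,(p+q)/4]$ has $\varepsilon(f_0)=\leg qp=-1$. So $\varepsilon=-1$ on exactly half of the classes, and hence on at least two of them. Choose a reduced form $f=[a,b,c]$, not equivalent to $f_0$, with $\varepsilon(f)=-1$. We claim that one of $a$ and $c$, call it $m$, is prime to $q$ and less than $p/4$.

If $q\nmid a$, take $m=a$. By \eqref{reduced}, $m\le\sqrt{pq/3}<p/4$.

If $q\mid a$, then $q\mid b$, and $q\nmid c$ because $q^2\nmid pq$. The equality $a=q$ would force $b=q$ and $f=f_0$, so $a\ge2q$. Take $m=c$. By \eqref{reduced}, $m\le pq/(3a)\le p/6$. This proves the claim.

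Now $\leg mp=\varepsilon(f)=-1$, so some prime factor $\ell$ of $m$ has $\leg\ell p=-1$. We have $\ell<p/4$ and $\ell\nmid pq$. As $-pq\equiv b^2\pmod{4\ell}$, the Kronecker symbol $\leg{-pq}{\ell}$ is $1$. By quadratic reciprocity this symbol equals $\leg\ell p\leg\ell q$, also for $\ell=2$. Hence $\leg\ell q=-1$.
\end{proof}

\section{Rational points on $X^{pq}/w_q$}

We can now state the criterion that replaces the one of Parent and Yafaev.

\begin{thm}\label{criterion}
Let $p$ and $q$ satisfy \eqref{ogg}. If there is a prime $\ell<p/4$ with $\leg\ell p=\leg\ell q=-1$, then $X^{pq}/w_q$ has no rational point.
\end{thm}

\begin{proof}
Suppose that there is a rational point, and keep the notation of Section 2. Let $\sigma\in G$ be a Frobenius element at a place above $\ell$, and put $d=d_\sigma\in\{1,q\}$. Apply Lemma \ref{endo} to the endomorphism given by Lemma \ref{reduction} with $e=1$. We obtain $n=d\ell$ and an integer $t$ with $t^2\le4n$ such that, in $\F_{p^2}$,
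$$\frac{t^2}{n}=\frac{(u_\sigma+u_\sigma^p)^2}{u_\sigma^{p+1}}=z_\sigma+2+z_\sigma^{-1}.$$
By Proposition \ref{six}, $z_\sigma$ has order $1$, $2$, $3$ or $6$. Hence
$$t^2\equiv kn\pmod p\qquad\text{for some }k\in\{0,1,3,4\}.$$

If $d=q$, then $t^2-4n\equiv t^2\pmod q$, so $q\mid t$ by Lemma \ref{endo}(2). In either case $t^2/d$ is therefore an integer. The integers $t^2/d$ and $k\ell$ lie in $[0,4\ell]$ and are congruent modulo $p>4\ell$, so they are equal. Thus $t^2=kn$. As $n$ is not a square, $k$ is $0$ or $3$, and
$$t^2-4n\in\{-4n,\,-n\}.$$
If $d=1$, this is a non-zero square modulo $q$, because $\leg{-1}q=\leg\ell q=-1$. If $d=q$, it is a non-zero square modulo $p$, because $\leg{-1}p=1$ and $\leg qp=\leg\ell p=-1$. Both cases contradict Lemma \ref{endo}(2).
\end{proof}

The last ingredient is classical. Here $-D$ denotes the discriminant of an imaginary quadratic field.

\begin{prop}\label{classnumber}\leavevmode
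\begin{itemize}
\item[(1)] The class number $h(-D)$ tends to infinity with $D$.
\item[(2)] If $h(-D)=2$, then $D\le427$.
\end{itemize}
\end{prop}

\begin{proof}
Part (1) is Heilbronn's theorem \cite{Heilbronn}. Part (2) is due to Baker, Stark, Montgomery and Weinberger; see \cite{Stark} and \cite{MW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By quadratic reciprocity, $p$ and $q$ satisfy \eqref{ogg}. Lemma \ref{prime} and Theorem \ref{criterion} show that $X^{pq}/w_q$ has no rational point as soon as
$$p>16q/3\qquad\text{and}\qquad h(-pq)\ne2 .$$
For fixed $q$, both conditions hold for all large $p$ by Proposition \ref{classnumber}(1). This proves the existence of $B_q$.

If $q\ge11$ and $p\ge16q/3$, then $p>16q/3$ because $16q/3$ is not an integer. Moreover $pq>16\cdot11^2/3>427$, so $h(-pq)\ne2$ by Proposition \ref{classnumber}(2).
\end{proof}

\begin{rmq}
The criterion can also apply when $p<q$. For example, $p=137$ and $q=251$ satisfy \eqref{ogg}, and the prime $\ell=29$ shows that $X^{137\cdot251}/w_{251}$ has no rational point.
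\end{rmq}

\end{document}
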